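\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Fw}{\mathcal F^\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Complex Menus under Independence and Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lahr, Niemeyer, and Pycia show that a two-good monopolist generically needs an infinite menu. They leave open whether this holds for independent values or in stronger topologies. We show that it holds for independent and for i.i.d.\ values, and in the topology of every modulus of continuity weaker than Lipschitz. This range is exact: pure bundling is optimal on a Lipschitz neighborhood of an i.i.d.\ density. For general and for independent values, we also show that optimal menus generically have the cardinality of the continuum.
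\end{abstract}

\section{Introduction}

A firm with two goods can price each good, discount the bundle, or offer a long list of graded versions. How long should the list be? Lahr, Niemeyer, and Pycia (2026), henceforth LNP, prove that for a generic distribution of buyer values no finite list maximizes revenue.

Their proof moves a little probability mass across curves in type space. This correlates the two values and makes the density steep. Much of the literature, however, assumes independent values and smooth densities. Does complexity survive these assumptions? LNP leave both questions open (their Remarks 1 and 3).

We answer both. Independence does not restore simplicity, even if the two values are identically distributed. Smoothness restores it on an open set, but only at one full derivative: the LNP theorem holds in the H\"older topology of every exponent $\alpha<1$ and fails at $\alpha=1$. We also strengthen the conclusion. For generic distributions, and for generic product distributions, every optimal menu has a continuum of items. For i.i.d.\ values we obtain infinite menus only.

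Why does independence not help? Perturbing one marginal affects a whole strip of types, so it cannot reward a curved boundary between market segments. It can, however, make a corner of the segmentation unprofitable where it stands. The seller must then move the corner or split it by adding items. Moving it drags along a slanted boundary, while splitting it does not. A second perturbation makes this dragging costly, so the seller splits. Every countable menu has a corner to which this reasoning applies or is ruled out by a simpler argument.

\paragraph{Related Literature.}
The closest work is LNP. We take from them the question, the model, and the idea of inserting intermediate items at a second-order cost. Daskalakis, Deckelbaum, and Tzamos (2013, 2017) give particular independent distributions that require a continuum of items, and Gonczarowski (2018) quantifies the loss from small menus in one of them. Lahr and Niemeyer (2024) study genericity among mechanisms instead of distributions.

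Manelli and Vincent (2006), Wang and Tang (2013), and Giannakopoulos and Koutsoupias (2018) give conditions for small optimal menus. These involve derivatives of the density, and our results explain why: no such condition can be stable in a H\"older topology. Our example for $\alpha=1$ builds on the optimality of bundling for i.i.d.\ exponential values (Daskalakis et al., 2013) and on integration along rays (Armstrong, 1996; see also Haghpanah and Hartline, 2021).

Section~\ref{sec:model} sets up the model, Section~\ref{sec:result} states the results, and Section~\ref{sec:costs} applies them to complexity costs. The proofs are in the appendix.

\section{Model}\label{sec:model}

The model is that of LNP. A buyer of type $\theta=(x,y)\in\Theta=[0,1]^2$ gets utility $q\cdot\theta-p$ from allocation $q\in Q=[0,1]^2$ at price $p$. A \textbf{mechanism} is a Borel map $\theta\mapsto(q(\theta),t(\theta))\in Q\times\mathbb R_+$ that is incentive compatible and individually rational. Its \textbf{menu} is its range together with the outside option. It is \textbf{optimal} for a type distribution $\mu$ if it maximizes $\int t\,d\mu$.

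We consider three \textbf{environments}. In the \emph{general} one, $\mu$ is unrestricted. In the \emph{independent} one, $\mu=\mu_1\otimes\mu_2$. In the \emph{i.i.d.} one, also $\mu_1=\mu_2$.

\section{The Genericity of Complex Menus}\label{sec:result}

A set is \textbf{generic} if it contains a dense countable intersection of open sets, and \textbf{strongly generic} if it contains a dense open set. A \textbf{modulus} is a continuous, increasing, concave function $\omega:\mathbb R_+\to\mathbb R_+$ with $\omega(0)=0$. Let
\[
\|f\|_\omega=\|f\|_\infty+\sup_{\theta\ne\theta'}\frac{|f(\theta)-f(\theta')|}{\omega(|\theta-\theta'|)}.
\]
In each environment we consider four spaces of its distributions:
\begin{enumerate}[nosep]
\item Borel probability measures, with the weak topology;
\item densities, with the $L^1$-norm;
\item continuous densities, with the sup-norm;
\item the space $\Fw$ of densities in the $\|\cdot\|_\omega$-closure of $C^\infty(\Theta)$, with that norm.
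\end{enumerate}
For $\omega(r)=r^\alpha$ with $\alpha<1$, the last space carries the $C^\alpha$ topology. If $\omega(r)/r$ is bounded, it is the space of $C^1$ densities.

\begin{theorem}\label{thm:main}
Suppose $\omega(r)/r\to\infty$ as $r\to0$. The following hold in each of the four spaces.
\begin{enumerate}[label=(\alph*),nosep]
\item In all three environments and for every $k\in\mathbb N$, it is strongly generic that every optimal menu has more than $k$ items. Hence optimal menus are generically infinite.
\item In the general and the independent environment, it is generic that every optimal menu has the cardinality of the continuum.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendices~\ref{app:open}--\ref{app:dense}.
\end{proof}

LNP's Theorem 1 is part (a) for the general environment and the first three spaces. The condition on $\omega$ cannot be relaxed.

\begin{theorem}\label{thm:sharp}
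There is a smooth, positive, i.i.d.\ density $f_0$ such that pure bundling is optimal for every density sufficiently close to $f_0$ in the Lipschitz norm.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

\begin{corollary}
In each environment, optimal menus are generically infinite in $\Fw$ if and only if $\omega(r)/r\to\infty$. They are not generically infinite in any $C^j$ topology with $j\ge1$.
\end{corollary}

\subsection*{Proof Sketch}

Consider mixed bundling. The types who buy nothing, good 1, and the bundle meet at a corner $(x_0,y_0)$. Three boundaries leave it: one vertical, one horizontal, and one slanted. Suppose that for all product densities in an open set, some optimal mechanism has such a corner.

First, we penalize displacements of the slanted boundary. Small changes to both marginals interact on a rectangle that this boundary crosses. Their separate effects vanish exactly if the original marginals are polynomials and the change in the first has enough vanishing moments. The interaction then imposes a quadratic penalty.

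Second, we perturb the marginals at a small scale $d$. We reward horizontal boundaries at $y_0$ and vertical boundaries at $x_0\pm d$, and we make corners between these two abscissas unprofitable. This perturbation has height $O(d)$ and bounded slope, so it is small exactly when $\omega(d)/d\to\infty$.

The seller can collect the rewards by splitting the vertical boundary in two. This costs about $Ad^2$ for some constant $A$. The key estimate, Lemma~\ref{lem:split}, shows that every other way of collecting them costs essentially as much. Moving the corner also incurs the penalty, so it is strictly worse. The estimate needs no assumption on the rest of the menu, which is why it applies to countable menus.

\begin{remark}[Identical Marginals]
We do not know whether part (b) holds for i.i.d.\ values. There, a perturbation of the marginal also interacts with itself along the diagonal. This is harmless for finite menus, but the boundaries of a countable menu can accumulate on the diagonal.
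\end{remark}

\begin{remark}[Higher Dimensions]
Like LNP's theorem, ours is stated for two goods. The geometry in Appendix~\ref{app:geom} is planar, and we claim nothing for more goods.
\end{remark}

\section{Complexity Costs}\label{sec:costs}

Let a menu of size $k$ cost the seller $\lambda C(k)$, with $C$ increasing and unbounded and $C(1)=0$. LNP's Lemma 1 shows that, for every distribution, the smallest profit-maximizing menu size converges to the smallest revenue-maximizing one as $\lambda\to0$. Our theorems therefore give the following.

\begin{corollary}
In every environment and space of Theorem~\ref{thm:main}, the profit-maximizing menu size generically tends to infinity as $\lambda\to0$. On the neighborhood of Theorem~\ref{thm:sharp}, it tends to two.
\end{corollary}

\section{Conclusion}

Correlation is not what makes optimal menus complex. What matters is whether the slope of the density is known. A seller who knows it closely enough can have a robust reason to offer a single bundle. If the density is known only up to a small H\"older error, then no bound on the menu size is robust, even for i.i.d.\ values.

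\appendix
\section{Proofs}

A \textbf{plane} is an affine function with gradient in $Q$. The item $(q,p)$ corresponds to the plane $q\cdot\theta-p$. Indirect utilities form the set $\U$ of convex functions on $\Theta$ with $u(0)=0$ and $\nabla u\in Q$ a.e., which is compact in the sup-norm.

The largest payment compatible with $u$ at $\theta$ is $\bar t_u(\theta)=\max\{-a(0): a\text{ is a plane supporting }u\text{ at }\theta\}$, and some mechanism attains it (Hart and Reny, 2015, Appendix A.1). Call $u$ \textbf{optimal} if it maximizes $\int\bar t_u\,d\mu$. The indirect utility of an optimal mechanism is optimal.

For Lipschitz $\psi$, let $t_\psi=\theta\cdot\nabla\psi-\psi$ and $R(\psi;f)=\int t_\psi f$. Thus $R(u;f)$ is revenue under the density $f$. Let $\partial^+$ be the union of the top and right sides of $\Theta$. For $f\in C^1$, the divergence theorem gives the standard formula (e.g., Rochet and Chon\'e, 1998)
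\begin{equation}\label{eq:div}
R(\psi;f)=\int_{\partial^+}\psi f-\int_\Theta\psi\,m_f,\qquad m_f=3f+\theta\cdot\nabla f .
\end{equation}
Rescaling $f$ does not affect optimality, so we omit normalizing constants that tend to one. ``Symmetric'' and ``mirror image'' refer to exchanging $x$ and $y$.

Until Appendix~\ref{app:sharp}, assume $\omega(r)/r\to\infty$. In each environment, $\Fw$ is complete and smooth positive densities are dense in all four spaces. By concavity of $\omega$,
\begin{equation}\label{eq:small}
\|g_d\|_\infty=O(d)\ \text{ and }\ \|\nabla g_d\|_\infty=O(1)\quad\Longrightarrow\quad\|g_d\|_\omega=O(d/\omega(d))\to0 .
\end{equation}

\subsection{Openness}\label{app:open}

For $\C\subset\U$, let $\G(\C)$ be the set of distributions for which no element of $\C$ is optimal.

\begin{lemma}\label{lem:open}
If $u_j\to u$, $\mu_j\to\mu$ weakly, and $u_j$ is optimal for $\mu_j$, then $u$ is optimal for $\mu$. Hence $\G(\C)$ is open in all four spaces whenever $\C$ is closed.
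\end{lemma}

\begin{proof}
The map $(u,\theta)\mapsto\bar t_u(\theta)$ is bounded and upper semicontinuous, so $\limsup\int\bar t_{u_j}d\mu_j\le\int\bar t_u\,d\mu$. Optimal revenue is weakly continuous in $\mu$ (LNP, Appendix A.1).
\end{proof}

\subsection{The Geometry of Countable Menus}\label{app:geom}

Call $u\in\U$ \textbf{countable} if some countable family of planes contains a supporting plane at every point. A countable menu has a countable $u$. Call $u$ \textbf{separable} if $u_{xy}=0$ and \textbf{submodular} if $u_{xy}\le0$.

An \textbf{oblique edge} is a segment $e=\{u=a=b\}$, where the planes $a,b$ differ in both slopes and $u=\max\{a,b\}$ near some point of $e$ interior to $\Theta$. Such points are \textbf{regular}. A point $z$ is an \textbf{$N$-vertex} if some plane $a$ with $a(z)=u(z)$ satisfies $u(\theta)\ge a(\theta)+|\theta-z|/N$ on $\Theta$.

\begin{lemma}\label{lem:geom}
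If $u$ is countable and not separable, then some oblique edge has an endpoint $z$ that is an $N$-vertex for some $N$ and satisfies one of the following:
\begin{enumerate}[label=(\roman*),nosep]
\item $z\in\partial\Theta$;
\item a second, non-parallel oblique edge ends at $z$;
\item $u_{yy}$ gives positive mass to the horizontal line through $z$, or $u_{xx}$ to the vertical one.
\end{enumerate}
If $u$ is piecewise affine, this holds for every endpoint of every oblique edge.
\end{lemma}

\begin{proof}
The cells $C(a)=\{u=a\}$ of the countable family are compact and convex, and they cover $\Theta$. Let $\Sigma\neq\emptyset$ be the support of $u_{xy}$ in the open square. Since $D^2u$ is positive semidefinite, $|u_{xy}|$ gives no mass to horizontal or vertical lines.

An endpoint $z$ of an oblique edge is not interior to any segment on which $u$ is affine, because both planes of the edge would equal $u$ on that segment. Passing to limits of segments gives:
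\begin{equation}\label{eq:ext}
\text{if regular points of edges $e_j$ tend to $z$, then so do suitable endpoints of the $e_j$.}
\end{equation}

\paragraph{Step 1: monotone arcs.}
Suppose that, near some point, $\Sigma$ lies in the graph $\Gamma$ of a continuous, strictly monotone function. Take a small rectangle that $\Gamma$ crosses from corner to corner. Each side of $\Gamma$ has connected horizontal and vertical sections, so on each side $u=\phi(x)+\chi(y)$ with $\phi,\chi$ convex. Their derivatives take countably many values. A convex function of one variable with this property is locally affine off a countable set. Hence, near all but countably many points of $\Gamma$, the function $u$ is affine on each side of $\Gamma$.

\paragraph{Step 2: regular points are dense in $\Sigma$.}
By Baire's theorem, every open set meeting $\Sigma$ contains a disc $D$ with $\emptyset\ne\Sigma\cap D\subset C(a)$ for some $a$. Then $\Sigma\cap D\subset\partial C(a)$. Off finitely many horizontal and vertical lines, $\partial C(a)$ consists of strictly monotone arcs. The measure $|u_{xy}|$ is atomless and gives positive mass to one of these arcs within $D$. By Step 1, $u$ is affine on each side of the arc near some point of $\Sigma\cap D$. That point is regular.

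\paragraph{Step 3: finding an isolated endpoint.}
Suppose no endpoint lies on $\partial\Theta$, and let $E$ be the closure of the set of endpoints of oblique edges. We show that $E$ has an isolated point. Otherwise, all non-empty relatively open subsets of $E$ are uncountable. By Baire's theorem, $\emptyset\ne E\cap D\subset C(a_0)$ for some open disc $D\subset\Theta$ and some $a_0$. The extreme points of a compact convex planar set form a closed set, so all points of $E\cap D$ are extreme in $C(a_0)$.

Let $E'$ be the closure of the set of endpoints of oblique edges not contained in $C(a_0)$. Such an edge misses the interior of $C(a_0)$ and has at most one endpoint in $D$. Taking limits, each $z\in E'\cap D$ is an end of a non-degenerate segment that misses this interior and on which $u$ is affine. The segment lies in any cell $C(a)$ that contains its midpoint. If $a=a_0$, then $z$ ends one of the countably many maximal segments of $\partial C(a_0)$. If $a\ne a_0$, then $z$ is one of at most two extreme points of $C(a_0)$ on the line $\{a=a_0\}$. So $E'\cap D$ is countable.

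We can therefore pick an endpoint $z\in D\setminus E'$ near which $\partial C(a_0)$ is a strictly monotone arc. By Step 2 and \eqref{eq:ext}, $\Sigma\subset\partial C(a_0)$ near $z$. By Step 1, the arc is straight near all but countably many of its points. So $E$ is countable near $z$, a contradiction.

\paragraph{Step 4: isolated endpoints satisfy (ii) or (iii).}
Let $z$ be an interior endpoint of $e$ that is isolated in $E$. By \eqref{eq:ext}, all regular points near $z$ lie on edges ending at $z$. If (ii) fails, then $\Sigma$ lies in the line of $e$ near $z$. By Step 1, $u=\phi_\pm(x)+\chi_\pm(y)$ on the two sides of this line. The four functions are affine over the projections of $e$, because $u$ is affine on $e$.

Suppose none of them has a kink at the corresponding coordinate of $z$. Then the gradient on each side is continuous at $z$, so the gradient jump across $e$ persists along the line beyond $z$. That part of the line lies in $\Sigma$, since a separable convex function is differentiable at all but countably many points of an oblique line. So a second oblique edge leaves $z$ in that direction. The four functions are then affine on both sides of $z$, and $z$ is a regular point of $e$. This is a contradiction. Hence one of them has a kink, which gives (iii).

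\paragraph{Step 5: vertices.}
In Step 4, the subdifferential at $z$ contains two non-parallel segments. Any interior subgradient shows that $z$ is an $N$-vertex for large $N$. In case (i), let $a,b$ be the planes of the edge. Then $u\ge\frac12(a+b)+\frac12|a-b|$, and $\frac12(a+b)$ has both slopes in $(0,1)$. Tilting it slightly downward about the side of $\Theta$ that contains $z$ gives the required plane.

Finally, if $u$ is piecewise affine, then $E$ is finite, so Steps 4 and 5 apply to every endpoint.
\end{proof}

We now sort these functions into countably many closed classes. A \textbf{gauge} consists of $c\in\{0,1\}$ and non-degenerate closed rational intervals $I,J\subset(0,1)$ and $J'\subset\operatorname{int}J$. Given $N\in\mathbb N$, say that $u$ \textbf{fits} the gauge if, on $I\times J$,
\[
u=a+w\,(y-Y(x))^+,\qquad Y(x)=c+\beta(x-\xi),
\]
with $a$ affine, $w,|\beta|\in[1/N,N]$, and $Y(I)\subset J'$. On $I\times J$, the payment $t_u$ is then constant on each side of the line $y=Y(x)$ and jumps by $\Delta=wY(0)$ across it.

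The \textbf{classes} are the following sets and their mirror images. They are indexed by $N$, the gauges, and the signs mentioned below.
\begin{itemize}
\item[(S)] The separable $u$ in the general environment, and the submodular $u$ in the other two.
\item[(B)] The $u$ with an $N$-vertex on $\partial^+$.
\item[(R)] The $u$ that fit one gauge with $\Delta=0$.
\item[(V)] The $u$ with an $N$-vertex $z=(z_1,z_2)$ that fit gauges $1$ and $2$, with $c_1=0$, $c_2=1$, and a common line through $z$, and that satisfy a prescribed one of:
\begin{itemize}[nosep]
\item[(V1)] $z_2=0$;
\item[(V2)] $u$ fits gauges $3$ and $4$ in the same way, with a slope that differs from the first by at least $1/N$;
\item[(V3)] $z_2\in[1/N,1-1/N]$, and $u_{yy}$ gives mass at least $1/N$ to the line $y=z_2$.
\end{itemize}
We also require that each $\Delta_i$ has a prescribed sign and $|\Delta_i|\ge1/N$, that $t_u$ is a.e.\ constant on $I_i\times J_j$ for $i\ne j$, and that $z_1$ is at distance at least $1/N$ from $\{0,1\}$ and from all $I_i$ and $J_i$.
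\end{itemize}
In the i.i.d.\ environment, (R) and (V) further require that $u$ is symmetric and that $t_u$ is a.e.\ constant on $I_i\times I_j$ for all $i,j$. There, (R) also requires $|\beta-1|\ge1/N$, and (V) requires $|z_1-z_2|\ge1/N$.

All conditions are closed and all auxiliary variables range over compact sets, so the classes are closed. We regard a class of type (V) as a compact set of pairs $(u,z)$.

\begin{lemma}\label{lem:cover}
In the general and the independent environment, every countable $u$ lies in some class. In the i.i.d.\ environment, every symmetric piecewise affine $u$ does.
\end{lemma}

\begin{proof}
Suppose $u$ is not in (S), and take $z$ from Lemma~\ref{lem:geom}. In the i.i.d.\ environment, $u$ is not submodular, so it has an oblique edge of negative slope. We take $z$ to be an endpoint of that edge off the diagonal.

If $z\in\partial^+$, then $u$ is in (B). If the line of an oblique edge at $z$ passes through the origin, place one gauge at a regular point of that edge, as required for (R). Otherwise, after taking the mirror image if needed, $0<z_1<1$ and one of the three alternatives in (V) applies. Place two gauges at regular points $(x_i,y_i)$ of each of the one or two edges involved.

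It remains to arrange the side conditions. By Baire's theorem, $u$ is locally affine on a dense open set. The regular points can be moved independently along their edges. So we may assume $x_i,y_i\ne z_1$ and that $u$ is affine near $(x_i,y_j)$ and $(x_i,x_j)$ for $i\ne j$. In the i.i.d.\ environment, $t_u$ is a.e.\ constant near all but finitely many points of the diagonal, because two planes that agree on the diagonal have the same price. We choose the $x_i$ to avoid the exceptions. Small intervals and a large $N$ complete the proof.
\end{proof}

\subsection{Denseness}\label{app:dense}

We begin with three consequences of optimality. Raising utility where $m_f<0$ is a familiar device; see Wang and Tang (2013).

\begin{lemma}\label{lem:nec}
Let $u$ be optimal for a smooth positive $f$, and let $I\subset(0,1)$ be a closed interval.
\begin{enumerate}[label=(\roman*),nosep]
\item If $z\in\partial^+$, or if $z\ne0$ and $m_f(z)<0$, then $z$ is not an $N$-vertex for any $N$.
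\item If $2f+xf_x<0$ on $I\times[0,1]$, then $u(\cdot,1)$ is affine on $I$.
\item If $m_f<0$ on $I\times[0,1]$ and $p$ is a polynomial, then $x\mapsto\int_0^1t_u(x,y)p(y)\,dy$ agrees a.e.\ on $I$ with a polynomial of degree at most $\deg p+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ be the plane of an $N$-vertex $z$ and $\psi=(a+\delta-u)^+$. For small $\delta>0$ we have $u+\psi\in\U$ and $\delta-2|\theta-z|\le\psi\le(\delta-|\theta-z|/N)^+$. If $m_f(z)<0$, then $R(\psi;f)>0$ by \eqref{eq:div}. If $z\in\partial^+$, the boundary term in \eqref{eq:div} has order $\delta^2$ and the other term is $O(\delta^3)$. Again $R(\psi;f)>0$.

For (ii) and (iii), let $\hat u(x,r)=\min_y\{u(x,y)-ry\}$ for $r\in[0,1]$. This function is convex in $x$. Suppose $\hat u(\cdot,r)$ is not affine on $I$, and let $\lambda$ be its chord over $I$. Then $\psi=(\lambda(x)+ry-u)^+$ is non-zero and supported in $I\times[0,1]$, and $u+\psi\in\U$.

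In (ii), take $r=1$, so that $\hat u(x,1)=u(x,1)-1$ and $\psi_y\ge0$. Then $R(\psi;f)\ge\int(x\psi_x-\psi)f=-\int\psi(2f+xf_x)>0$, a contradiction.

In (iii), \eqref{eq:div} gives $R(\psi;f)>0$ for any $r$. So $\hat u$ is affine in $x\in I$, and hence so are $u(x,0)=\hat u(x,0)$ and $Z(x,r)=-\partial^+_r\hat u(x,r)$. For a.e.\ $y$, $u_y(x,y)$ is the measure of $\{r:Z(x,r)<y\}$. Thus, for every polynomial $P$,
\[
\int_0^1u_yP\,dy=\int_0^1\int_{Z(x,r)}^1P(y)\,dy\,dr
\]
is a polynomial in $x$ of degree at most $\deg P+1$. Take $P=yp$ and $P=\int_y^1p$. This shows that $\int yu_yp\,dy$ and $U=\int up\,dy$ have degree at most $\deg p+2$. The function in (iii) is $xU'-U+\int yu_yp\,dy$.
\end{proof}

The next lemma constructs the penalty. Write $(g\otimes b)(x,y)=g(x)b(y)$.

\begin{lemma}\label{lem:pen}
Let $\C$ be a closed subset of a class of type (R) or (V). Let $O\subset\Fw$ be non-empty, open, and disjoint from $\G(\C)$. Then there are a smooth positive $f\in O$, a smooth positive $F$, and a $u_0\in\C$ that is optimal for $F$, with the following properties.

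The function $h=F-f$ satisfies $\int h=0$ and $R(u_0;h)=0$. It is supported in $K\times K$, where $K=\bigcup_i(I_i\cup J_i)$, and it is symmetric in the i.i.d.\ environment. Moreover:
\begin{enumerate}[label=(\roman*),nosep]
\item For type (V), there is $\kappa>0$ with $R(u;h)\ge\kappa\sum_i(\xi_i(u)-\xi_i(u_0))^2$ for all $u\in\C$.
\item For type (R), $R(u;h)=0$ for all $u\in\C$, and $\delta\mapsto R(u_0(\cdot+\delta,\cdot);h)$ has a non-zero derivative at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: preparing the density.} Take a smooth positive density in $O$ and distinct points $x_i\in\operatorname{int}I_i$. Choose $\Gamma\in C_c^\infty(\mathbb R)$ with $\Gamma'=-1$ near $0$ and $\Gamma'\le\frac12\min_ix_i$ everywhere. Let $\gamma(x)=Ld\sum_i\Gamma((x-x_i)/d)$. Multiply the density by $1+\gamma(x)$, and in the i.i.d.\ environment also by $1+\gamma(y)$.

Take $L$ large and then $d$ small. By \eqref{eq:small}, the result lies in $O$. It has $m<0$ on $I_i'\times[0,1]$ for some small closed intervals $I_i'\subset\operatorname{int}I_i$ around the $x_i$. These properties and positivity survive $C^1$-small changes. In the two product environments, we may therefore assume that the density is $p_1\otimes p_2$ with polynomial densities $p_1,p_2$, both equal to $p$ in the i.i.d.\ case.

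Fix an even $n\ge\deg p_2+5$, or $n=6$ in the general environment. Let $b=\sum_iB_i'$, where $B_i\in C_c^\infty(\operatorname{int}J_i)$ equals $\tau(y-c_i)^n$ on $J_i'$ and $\tau>0$ is small. Let $f^0\in O$ be the prepared density, $p_1\otimes(p_2+b)$, or $(p+b)\otimes(p+b)$ in the three respective environments. Let $u_0\in\C$ be optimal for $f^0$.

\emph{Step 2: constructing $f$ and $F$.} Let $g=\sum_ig_i$, where each $g_i\in C_c^\infty(\operatorname{int}I_i')$ is small and orthogonal to all polynomials of degree at most $n-3$. Define
\[
\begin{array}{lll}
\text{general:}& f=f^0-g\otimes b,& F=f^0;\\
\text{independent:}& f=(p_1-g)\otimes(p_2+b),& F=f^0-g\otimes p_2;\\
\text{i.i.d.:}& f=(p+b-g)\otimes(p+b-g),& F=f^0-g\otimes p-p\otimes g.
\end{array}
\]
Then $f\in O$. We have $h=g\otimes b$ in the first two cases and $h=g\otimes b+b\otimes g-g\otimes g$ in the third.

Both $m_{f^0}$ and $m_F$ are negative on the strips $I_i'\times[0,1]$, and on their mirror images in the i.i.d.\ case. By Lemma~\ref{lem:nec}(iii), every $u$ that is optimal for $f^0$ or for $F$ satisfies $R(u;F)=R(u;f^0)$. Hence $u_0$ is optimal for $F$.

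\emph{Step 3: choosing the moments.} Let $u\in\C$. The terms $g_i\otimes B_j'$ with $i\ne j$ contribute nothing to $R(u;h)$, because $t_u$ is constant on their supports. In the i.i.d.\ case the same holds for $g\otimes g$, and $R(u;b\otimes g)=R(u;g\otimes b)$. Finally,
\begin{equation}\label{eq:gauge}
R(u;g_i\otimes B_i')=-\Delta_i\int g_i(x)B_i(Y_i(x))\,dx=-\tau\Delta_i\beta_i^n\int g_i(x)(x-\xi_i)^n\,dx .
\end{equation}
Up to a small common factor, we may prescribe the moments $\int g_i(x)(x-\xi_i(u_0))^j\,dx$ for $j=n-2,n-1,n$.

For (V), let only the moment $j=n-2$ be non-zero, with sign opposite to $\Delta_i$. Then \eqref{eq:gauge} is a positive constant times $|\Delta_i|\beta_i^n(\xi_i-\xi_i(u_0))^2$. This gives (i) and $R(u_0;h)=0$.

For (R), let only the moment $j=n$ be non-zero. Then \eqref{eq:gauge} is a non-zero constant times $\Delta\beta^n$, which vanishes on $\C$. Translating $u_0$ by a small $\delta$ in $x$ changes $\Delta$ to $w\beta\delta$, so the derivative in (ii) is non-zero. In the i.i.d.\ case, the term $b\otimes g$ sees a translation in $y$, which changes $\Delta$ to $-w\delta$. The two terms add up to a non-zero multiple of $(\beta-1)\delta$. The contribution of $g\otimes g$ to the derivative is quadratic in $g$, so it cannot cancel them when $g$ is small.
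\end{proof}

We now compare splitting a vertical boundary with other ways of displacing it. Let $u^*$ be optimal for a smooth positive $F$, and write $\ell(u)=R(u^*;F)-R(u;F)\ge0$. Fix $x_0\in(0,1)$. Let $q_\pm(y)$ be the one-sided $x$-derivatives of $u^*$ at $(x_0,y)$, and let
\[
w=q_+-q_-,\qquad A=\frac12\int_0^1w(y)m_F(x_0,y)\,dy-\frac12w(1)F(x_0,1).
\]
We use the coordinate $s=(x-x_0)/d$, and write $\pi[u]_y$ for the measure $\partial_{xx}u(\cdot,y)$ pushed forward to $s$.

In the i.i.d.\ environment, we assume that $F$, $u^*$, and the $u_d$ below are symmetric. There, ``strip'' means a vertical strip together with its mirror image, and we set $\iota=2$. Otherwise $\iota=1$.

\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item Let $\bar u_d$ be the largest element of $\U$ that equals $u^*$ off the strip $|s|<1$. Then $\ell(\bar u_d)/d^2\to\iota A$ as $d\to0$. For a.e.\ $y$, $\pi[\bar u_d]_y\to\frac12w(y)(\delta_{-1}+\delta_1)$ vaguely.
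\item Fix $\eps\in(0,\frac14)$ and $\Lambda=\eps^{-2}$. Let $u_d\to u^*$ in $\U$ along a sequence $d\to0$, and let $\rho_d(y)$ be the $\pi[u_d]_y$-mass of $\{||s|-1|\le\eps\}$. Suppose that $\limsup\int_0^1|w-\rho_d|\le\eps^6$ and that $u_d(\cdot,1)$ is affine on each of the two intervals $1+\eps\le|s|\le\Lambda$. Then
\[
\liminf\ell(u_d)/d^2\ge\iota A-C_F\,\eps,
\]
where $C_F$ depends only on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We estimate along horizontal lines. When $\iota=2$, the estimates apply to every line $y\ne x_0$ once $d$ is small. The horizontal strip then contributes the same amount by symmetry, and the overlap contributes $O(d^3)$.

(i) For a.e.\ $y$, the function $u^*(x_0,\cdot)$ is differentiable at $y$. For these $y$, and for $y=1$, there are planes $a_\pm$ supporting $u^*$ at $(x_0,y)$ with $x$-slopes $q_\pm(y)$ and a common $y$-slope. (For $y=1$, take $y$-slope one.) The plane $\frac12(a_-+a_++w(y)d)$ lies below $u^*$ off the strip, and hence below $\bar u_d$.

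On the line at height $y$, $\bar u_d$ also lies below the chord of $u^*$ over $|s|\le1$. The two bounds give $(\bar u_d-u^*)/d\to\frac12w(y)(1-|s|)^+$. Both claims follow, the first by \eqref{eq:div} and dominated convergence.

(ii) Let $v=(1-\eps)u^*+\eps u_d$. Let $\underline v\in\U$ be the supremum of the planes that support $v$ at points off the strip $|s|<\Lambda$. Then $\underline v\le v$, with equality off the strip. Put
\[
\chi_d(y)=d^{-2}\int(v-\underline v)(x,y)\,dx,
\]
which is bounded for fixed $\eps$. We show that $\chi_d$ is close to $\frac\eps2w$. Below, $C$ denotes absolute constants, $o(1)$ refers to fixed $y$, and $r_d=|w-\rho_d|$.

We use the following identity. The area between a convex function on an interval and the maximum of its two end tangents is $\frac12\min_c\int(x-c)^2\,d\pi$, where $\pi$ is its second derivative.

\paragraph{Step 1: upper bound.}
By convexity, the $x$-slopes of $u^*$ and $u_d$ on $|s|\le\Lambda$ lie in $[q_--o(1),q_++o(1)]$. So on $[-\Lambda,\Lambda]$, the measure $\pi[v]_y$ consists of mass $(1-\eps)w$ at $0$, mass $\eps\rho_d$ within $\eps$ of $\pm1$, and a remainder of mass at most $r_d+o(1)$. The function $\underline v(\cdot,y)$ lies above the tangents of $v(\cdot,y)$ at $s=\pm\Lambda$. Hence
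\begin{equation}\label{eq:up}
\chi_d\le\tfrac\eps2w+C\eps^2+C\Lambda^2r_d+o(1),\qquad \chi_d(1)\le\tfrac\eps2w(1)+C\eps^2+o(1).
\end{equation}
The second bound holds because $\pi[u_d]_1$ has no mass on $1+\eps<|s|<\Lambda$.

\paragraph{Step 2: bounding $\underline v$.}
Let $\lambda_\pm$ be the tangents of $v(\cdot,y)$ at $s=\pm2$, taken with the outer one-sided slopes. Let $e_d(y)$ be the sum of the distances of these slopes from $q_\pm(y)$. By Step 1, $e_d\le2r_d+o(1)$. Let $e_d^*$ be the Hardy--Littlewood maximal function of $e_d$. We claim that, for a.e.\ $y$ and all $|s|\le2$,
\begin{equation}\label{eq:planes}
\underline v\le\max\{\lambda_-,\lambda_+\}+Cd\,\bigl(e_d+e_d^*+1/\Lambda+o(1)\bigr).
\end{equation}

We treat planes $a$ that support $v$ to the left of the strip; the right is analogous. At a given point of the strip, $a$ is dominated by a supporting plane at the point where the connecting segment meets $s=-\Lambda$. So assume $a$ supports $v$ at $(x_0-\Lambda d,y')$. If $v-a>4d$ at $(x_0-2d,y)$, then $a\le\lambda_-$ on $|s|\le2$.

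Otherwise, $0\le v-a\le4d$ on the segment joining these two points. For $\sigma\in[\frac14,\frac12]$, let $y_\sigma=y+\sigma(y'-y)$. The segment has a point at height $y_\sigma$ that lies at least $(\Lambda-2)d/4$ to the left of $s=-2$. So the left $x$-slope of $v-a$ at $(x_0-2d,y_\sigma)$ is at least $-16/(\Lambda-2)$. This gives $a_x\le q_-(y_\sigma)+e_d(y_\sigma)+C/\Lambda$.

Now average over $\sigma$. The average of $e_d(y_\sigma)$ is at most $4e_d^*(y)+e_d(y)$. It remains to show that the average of $q_-(y_\sigma)$ is $q_-(y)+o(1)$, uniformly over such planes. Let $y\in(0,1)$ be a Lebesgue point of $q_-$ that is not an endpoint of a maximal interval on which $u^*(x_0,\cdot)$ is affine. Almost every $y$ is of this kind. Consider any sequence of such planes with $d\to0$ and $y'\to y''$.

If $y''=y$, the Lebesgue property applies. If $y''\ne y$, then a limit plane supports $u^*$ at both $(x_0,y)$ and $(x_0,y'')$. So $y$, and eventually all $y_\sigma$, are interior to one interval of affinity. The subdifferential of $u^*$ is constant there, so $q_-(y_\sigma)=q_-(y)$. Since $a\le v$ at $s=-2$, the resulting bound on $a_x$ proves \eqref{eq:planes}.

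\paragraph{Step 3: lower bound.}
On $[-2,2]$, $\pi[v]_y$ dominates $\min\{w,\rho_d\}$ times a probability measure with mass $1-\eps$ at $0$ and mass $\eps$ within $\eps$ of $\pm1$. Such a measure has variance at least $\eps-C\eps^2$. The area identity and \eqref{eq:planes} give, for a.e.\ $y$,
\[
\chi_d\ge\tfrac\eps2w-C(\eps^2+r_d+e_d^*+1/\Lambda)-o(1).
\]

\paragraph{Step 4: revenue.}
The $L^2$ maximal inequality gives $\|e_d^*\|_1\le C\|e_d\|_2\le C\eps^3+o(1)$. With \eqref{eq:up} and Step 3, it follows that $\limsup\int|\chi_d-\frac\eps2w|\le C\eps^2$. Since $u^*$ is optimal, \eqref{eq:div} yields
\begin{align*}
\eps\,\ell(u_d)=\ell(v)&\ge R(\underline v;F)-R(v;F)\\
&=\iota d^2\Bigl[\int_0^1\chi_d(y)m_F(x_0,y)\,dy-\chi_d(1)F(x_0,1)\Bigr]+O(d^3).
\end{align*}
The last expression is at least $d^2(\iota\eps A-C_F\eps^2-o(1))$. Dividing by $\eps d^2$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:dense}
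For every class $\C$, the set $\G(\C)$ is dense in $\Fw$.
\end{lemma}

\begin{proof}
Suppose a non-empty open set $O\subset\Fw$ misses $\G(\C)$. Type (B) is excluded by Lemma~\ref{lem:nec}(i).

\paragraph{Type (S).}
This case adapts McAfee, McMillan, and Whinston (1989); see Babaioff, Nisan, and Rubinstein (2018) for a related result on deterministic menus. Take a smooth positive $f\in O$ and write
\[
t_u=[xu_x-u+u(0,y)]+[yu_y-u+u(x,0)]+[u-u(x,0)-u(0,y)].
\]
For $u\in\C$, the last bracket is non-positive. The first two are payments of one-good mechanisms. By independence or separability, their expectations are at most the monopoly revenues of the two marginals (Myerson, 1981; Riley and Zeckhauser, 1983). So separate selling at monopoly prices $p_1,p_2\in(0,1)$ is optimal.

Let $W=[p_1,1]\times[p_2,1]$. By \eqref{eq:div}, the first-order condition for the price of the bundle is
\[
p_1\int_{p_2}^1f(p_1,y)\,dy+p_2\int_{p_1}^1f(x,p_2)\,dx-\int_Wf=0 .
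\]
For a product density, the first-order conditions for $p_1,p_2$ make the left side equal to $\int_Wf>0$. In the general environment, add a small multiple of $g\otimes b$ to $f$, where $g,b$ are smooth, $\int g=\int b=\int_{p_1}^1g=0$, and $g(p_1)=\int_{p_2}^1b=1$. The marginals are unchanged, so the condition must still hold. But its left side has changed. Both cases are contradictions.

\paragraph{Type (R).}
Take $f,F,u_0,h$ from Lemma~\ref{lem:pen}. Some element of $\C$ is optimal for $f$, and $R(\cdot;h)=0$ on $\C$. So $u_0$ is optimal for both $f$ and $F$.

Extend $u_0$ convexly with $x$-slope $0$ for $x<0$ and $x$-slope $1$ for $x>1$. Let $u^\delta=u_0(\cdot+\delta,\cdot)-u_0(\delta,0)\in\U$. By \eqref{eq:div} and $R(1;f)=-\int f$, the function $\delta\mapsto R(u^\delta;f)$ is a convex function plus a differentiable one. It is maximal at $0$, so it is differentiable there with derivative zero. The same holds for $F$, and hence for $h$. This contradicts Lemma~\ref{lem:pen}(ii).

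\paragraph{Type (V), Step 1: refining the class.}
Given $f$, let $\nu^1_u$ be the $x$-marginal of $xf\,u_{xx}$, and let $\nu^2_u$ be the $y$-marginal of $yf\,u_{yy}$. These measures on $(0,1)$ have mass at most $\max f$ and depend vaguely continuously on $u$.

In case (V3), shrink $O$ so that its members lie between $0.9\bar f$ and $1.1\bar f$ for a fixed smooth positive $\bar f$. Let $\bar\nu_u$ be $\nu_u^2$ computed with $\bar f$. Consider rational $\vartheta>0$, an open rational interval $J_0$, and a closed rational interval $J_0'\subset J_0$. The conditions
\[
z_2\in J_0',\qquad\bar\nu_u(\{z_2\})\ge2\vartheta,\qquad\bar\nu_u(J_0\setminus\{z_2\})\le\vartheta
\]
define countably many closed subsets that cover $\C$. By Lemma~\ref{lem:open} and Baire's theorem, we may replace $\C$ by one of them after shrinking $O$. Then, for all $f\in O$ and $(u,z)\in\C$,
\begin{equation}\label{eq:atom}
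\nu^2_u(\{z_2\})\ge1.8\vartheta,\qquad\nu^2_u(J_0\setminus\{z_2\})\le1.1\vartheta .
\end{equation}

In all three cases, take $f,F,u_0,h,\kappa$ from Lemma~\ref{lem:pen}. Let $z^0=(x_0,y_0)$ be a vertex with $(u_0,z^0)\in\C$. The line of gauges 1 and 2 is $x=(1-y)\xi_1+y\xi_2$, and similarly for gauges 3 and 4. So there is $C_1\ge1$ such that, on $\C$,
\begin{equation}\label{eq:locate}
|z-z^0|\le C_1\sum_i|\xi_i(u)-\xi_i(u_0)|+C_1|z_2-y_0|,
\end{equation}
where the last term is omitted in cases (V1) and (V2).

\paragraph{Step 2: the perturbation.}
Fix $\eps\in(0,\frac14)$ with $2C_1\sqrt{C_F\eps/\kappa}<\frac14$, and let $\Lambda=\eps^{-2}$. Choose functions $G,H_0,H_1\in C_c^\infty(\mathbb R)$ with values in $[0,1]$ such that:
\begin{itemize}[nosep]
\item $G=1$ exactly at $\pm1$, and $G''>0$ on $\{|s|\le\frac12\}\cup\{1+\eps\le|s|\le\Lambda\}$;
\item $H_0(0)=1$, and $H_0$ is supported in $\{|s|\le1/(4C_1)\}$;
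\item $H_1=1$ on $[-1,1]$, and $H_1$ is supported in $[-2,2]$.
\end{itemize}
Let $H=L_0H_0+L_1H_1$. In case (V3), we take $L_0$, then $L$, then $L_1$ sufficiently large, independently of $d$. In the other cases, $L_0=L_1=0$ and $L$ is large. Define
\[
\gamma_d(x)=-Ld\,G'\Bigl(\frac{x-x_0}d\Bigr),\qquad\eta_d(y)=-d\,H'\Bigl(\frac{y-y_0}d\Bigr),\qquad f_d=f\,(1+\gamma_d(x))(1+\eta_d(y)).
\]
In the i.i.d.\ environment, multiply also by $(1+\gamma_d(y))(1+\eta_d(x))$, and recall that $x_0\ne y_0$.

By \eqref{eq:small}, $f_d\in O$ for small $d$. So there is $(u_d,z^d)\in\C$ with $u_d$ optimal for $f_d$. Note that $\gamma_d'=-LG''$, and that $H''=L_0H_0''$ on $[-1,1]$. Thus, if $L$ is large given $L_0$, then for small $d$,
\begin{equation}\label{eq:barrier}
m_{f_d}<0\ \text{ on }\{|\theta-z^0|\le d/2\},\qquad 2f_d+x\,\partial_xf_d<0\ \text{ on }\{1+\eps\le|s|\le\Lambda\}.
\end{equation}

Write $\langle G\rangle_u=\int G((x-x_0)/d)\,d\nu^1_u$ and $\langle H\rangle_u=\int H((y-y_0)/d)\,d\nu^2_u$. Uniformly in $u\in\U$, taken symmetric if $\iota=2$,
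\begin{equation}\label{eq:gain}
R(u;f_d)=R(u;f)+\iota d^2\bigl(L\langle G\rangle_u+\langle H\rangle_u\bigr)+O(d^3).
\end{equation}
To see this, integrate by parts in $x$ to get $\int xu_xf\gamma_d=Ld^2\langle G\rangle_u+O(d^3)$. By integration by parts in $y$, the function $x\mapsto\int(yu_y-u)f\,dy$ is uniformly Lipschitz. Its integral against $\gamma_d$ is $O(d^3)$, because $\int\gamma_d=0$. The same reasoning applies to $\eta_d$. Products of two perturbations contribute $O(d^4)$.

\paragraph{Step 3: comparison with $u_0$.}
We have $R(u_d;f)\le R(u_d;F)\le R(u_0;F)=R(u_0;f)$. Pass to a subsequence with $u_d\to u^*\in\C$. By Lemma~\ref{lem:open}, $u^*$ is optimal for $f$. So $u^*$ satisfies the same chain with equalities. Thus $u^*$ is optimal for $F$, and $R(u^*;h)=0$.

In case (V3), the chain, \eqref{eq:atom}, \eqref{eq:gain}, and $R(u_d;f_d)\ge R(u_0;f_d)$ give
\[
L_1\langle H_1\rangle_{u_d}\ge1.8\vartheta L_1-(L+L_0)\max f-o(1).
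\]
For large $L_1$, this implies $\langle H_1\rangle_{u_d}>1.1\vartheta$. By \eqref{eq:atom}, $|z^d_2-y_0|\le2d$.

\paragraph{Step 4: comparison with splitting.}
Apply Lemma~\ref{lem:split} to $u^*$, and let $W_1=\nu^1_{u^*}(\{x_0\})$ and $W_2=\nu^2_{u^*}(\{y_0\})$. By part (i), $\langle G\rangle_{\bar u_d}\to W_1$. In case (V3), also $\langle H_j\rangle_{\bar u_d}\to W_2$, since $\bar u_d=u^*$ near height $y_0$ on every vertical line $x\ne x_0$ once $d$ is small. Since $x_0\notin K$, we have $R(\bar u_d;h)=R(u^*;h)=0$. Therefore $R(u_d;f_d)\ge R(\bar u_d;f_d)$ and \eqref{eq:gain} yield
\begin{equation}\label{eq:key}
\frac{\ell(u_d)}{d^2}+\frac{R(u_d;h)}{d^2}+\iota L\bigl(W_1-\langle G\rangle_{u_d}\bigr)+\iota\sum_{j=0,1}L_j\bigl(W_2-\langle H_j\rangle_{u_d}\bigr)\le\iota A+o(1).
\end{equation}
Each term on the left has non-negative lower limit. Also $\iota A\le C_0:=\|m_F\|_\infty+\|F\|_\infty$, a bound that does not depend on $u^*$ or on the constants $L,L_0,L_1$.

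In case (V3), suppose $|z^d_2-y_0|>d/(4C_1)$ along a subsequence. The atom at $z_2^d$ lies within $2d$ of $y_0$ but does not count toward $\langle H_0\rangle_{u_d}$. So $\langle H_0\rangle_{u_d}\le W_2-1.8\vartheta+o(1)$. For $L_0>C_0/\vartheta$, this contradicts \eqref{eq:key}. Hence, eventually,
\begin{equation}\label{eq:height}
|z^d_2-y_0|\le d/(4C_1).
\end{equation}

Next, $G\le1-c$ off $\{||s|-1|\le\eps\}$ for some $c>0$. For each $y$, the $\pi[u_d]_y$-mass of any bounded set is at most $w(y)+o(1)$. Therefore
\[
W_1-\langle G\rangle_{u_d}\ge c\,x_0\min f\int_0^1|w-\rho_d|-o(1).
\]
For large $L$, \eqref{eq:key} thus gives $\limsup\int|w-\rho_d|\le\eps^6$. By \eqref{eq:barrier} and Lemma~\ref{lem:nec}(ii), $u_d(\cdot,1)$ is affine on the two intervals $1+\eps\le|s|\le\Lambda$. So Lemma~\ref{lem:split}(ii) applies, and \eqref{eq:key} leaves
\[
\limsup R(u_d;h)/d^2\le C_F\,\eps .
\]

\paragraph{Step 5: the contradiction.}
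There are at most four gauges. By Lemma~\ref{lem:pen}(i) and the choice of $\eps$, eventually $C_1\sum_i|\xi_i(u_d)-\xi_i(u_0)|<d/4$. With \eqref{eq:locate} and \eqref{eq:height}, this gives $|z^d-z^0|<d/2$. By \eqref{eq:barrier}, $m_{f_d}(z^d)<0$. But $z^d\neq0$ is an $N$-vertex of the optimal $u_d$, contradicting Lemma~\ref{lem:nec}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\G$ be the intersection of the sets $\G(\C)$ over the countably many classes. Each is open by Lemma~\ref{lem:open}. By Lemma~\ref{lem:dense} and Baire's theorem, $\G$ is dense in $\Fw$. The space $\Fw$ is dense in the other three spaces and has a stronger topology. So $\G$ is generic in all four.

Let $\mu\in\G$. In the general and the independent environment, no optimal $u$ is countable, by Lemma~\ref{lem:cover}. Every optimal menu is then an uncountable analytic set, so it has the cardinality of the continuum. This proves (b).

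In the i.i.d.\ environment, no optimal $u$ is piecewise affine. Otherwise its average with its mirror image would be optimal, symmetric, and piecewise affine, contrary to Lemma~\ref{lem:cover}. Now let $\U_k\subset\U$ be the closed set of maxima of at most $k$ planes. In all three environments, $\G(\U_k)$ is open and contains $\G$. This proves (a).
\end{proof}

\subsection{Sharpness}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Rescale the type space to $[0,\lambda]^2$, with $\lambda$ large, and let $f_0\propto e^{-x-y}$. Up to normalization, nearby densities have the form $f=e^{-x-y}(1+g)$, where $\|g\|_\infty$ and the Lipschitz constant of $g$ are at most a small $\delta$.

Use the coordinates $\theta=s(\tau,1-\tau)$, with $0\le\tau\le1$ and $0\le s\le S(\tau)$. Here $S(\tau)\ge\lambda$ and $d\theta=s\,ds\,d\tau$. Integrating by parts along rays gives
\[
R(u;f)=\iint\Phi\,u_s\,ds\,d\tau,\qquad\Phi(s,\tau)=s^2f-\int_s^{S(\tau)}\sigma f\,d\sigma .
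\]
For $s\ge2$, we have $\Phi\ge[(1-\delta)s^2-(1+\delta)(s+1)]e^{-s}>0$. For $0<s\le2$, we have $\Phi_s=s(3f+sf_s)\ge s(1-3\delta)e^{-s}>0$ a.e.\ on each ray. As $\lambda\to\infty$ and $\delta\to0$, $\Phi$ converges uniformly on $s\le2$ to $(s^2-s-1)e^{-s}$. This limit is negative on $[0,1.5]$ and positive on $[1.7,2]$.

So there is $p\in(1.5,1.7)$ such that $\rho(\tau)=\Phi(p,\tau)$ has integral zero, and $\|\rho\|_\infty\to0$ in the same limit. The function $\Xi(\tau)=\int_0^\tau\rho$ satisfies $|\Xi|\le\|\rho\|_\infty\min\{\tau,1-\tau\}$.

Fix $\chi\in C_c^\infty((1,2))$ equal to one on $[1.5,1.7]$. Two integrations by parts give $\iint\chi(s)\rho\,u_s=\iint\chi'(s)\,\Xi\,u_\tau$. Since $u_s=\tau u_x+(1-\tau)u_y$ and $u_\tau=s(u_x-u_y)$, we obtain $R(u;f)=\iint(c_1u_x+c_2u_y)\,ds\,d\tau$, where
\[
c_1=\tau(\Phi-\chi\rho)+s\chi'\,\Xi,\qquad c_2=(1-\tau)(\Phi-\chi\rho)-s\chi'\,\Xi .
\]

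Both coefficients have the sign of $s-p$. On $[1.5,1.7]$, this follows from $\Phi_s>0$. On the rest of $[1,2]$, it holds because $\Phi$ is bounded away from zero and $\|\rho\|_\infty$ is small. Elsewhere $\chi=0$, and $\Phi$ has the required sign. The integrand is therefore maximized pointwise by $\nabla u=(1,1)$ for $s>p$ and $\nabla u=0$ for $s<p$. This is pure bundling at price $p$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\small}
\item Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica} 64.
\item Babaioff, M., N. Nisan, and A. Rubinstein (2018). Optimal deterministic mechanisms for an additive buyer. \emph{ACM EC}.
\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2013). Mechanism design via optimal transport. \emph{ACM EC}.
\item Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85.
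\item Giannakopoulos, Y., and E. Koutsoupias (2018). Selling two goods optimally. \emph{Information and Computation} 261.
\item Gonczarowski, Y. A. (2018). Bounding the menu-size of approximately optimal auctions via optimal-transport duality. arXiv:1708.08907.
\item Haghpanah, N., and J. Hartline (2021). When is pure bundling optimal? \emph{Review of Economic Studies} 88.
\item Hart, S., and P. Reny (2015). Maximal revenue with multiple goods: Nonmonotonicity and other observations. \emph{Theoretical Economics} 10.
\item Lahr, P., and A. Niemeyer (2024). Extreme points in multi-dimensional screening. arXiv:2412.00649.
\item Lahr, P., A. Niemeyer, and M. Pycia (2026). Complex menus in discriminatory pricing. arXiv:2611.07128.
\item Manelli, A., and D. Vincent (2006). Bundling as an optimal selling mechanism for a multiple-good monopolist. \emph{Journal of Economic Theory} 127.
\item McAfee, R. P., J. McMillan, and M. Whinston (1989). Multiproduct monopoly, commodity bundling, and correlation of values. \emph{Quarterly Journal of Economics} 104.
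\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\item Riley, J., and R. Zeckhauser (1983). Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics} 98.
\item Rochet, J.-C., and P. Chon\'e (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66.
\item Wang, Z., and P. Tang (2013). Optimal mechanisms with simple menus. arXiv:1311.5966.
\end{list}

\end{document}
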